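\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathptmx,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}

\title{An entropy power inequality for intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The intrinsic entropies of a log-concave random variable are the exponential
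growth rates of the intrinsic volumes of its typical sets. Jog and Anantharam
conjectured that they obey an entropy power inequality. We disprove this
conjecture at every order strictly between zero and one. We then show that the
inequality becomes true when the typical set is chosen optimally, and that it
then needs no product structure. If $v_j(X)$ is the least $j$-th intrinsic volume
of a convex body carrying half of the mass of $X$, then independent log-concave
vectors in any dimension satisfy
$v_j(X+Y)^{2/j}\ge e^{-12/\sqrt j}\,(v_j(X)^{2/j}+v_j(Y)^{2/j})$.
The proof identifies $\log v_j(X)$, within $O(\sqrt j)$, with a variational
quantity for which the inequality is exact. We pass to a Laplace transform of
the parallel volume and tilt it so that its mean order equals $j$. Log-concavity
takes the place of the law of large numbers when the transform is inverted.
\end{abstract}

\maketitle

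\section{Introduction}

A convex body $K\subseteq\R^n$ has one intrinsic volume $V_j(K)$ for each
dimension $0\le j\le n$. The last of them is the volume, and each of
$V_1,\dots,V_n$ satisfies a Brunn--Minkowski inequality \cite{Schneider}. For
the volume, that inequality has a well-known counterpart in information theory,
the entropy power inequality of Shannon and Stam \cite{DCT,MMX}. The two are
linked by the fact that entropy is the growth rate of the volume of typical
sets. Jog and Anantharam \cite{JA15,JA18} extended this link to the other
intrinsic volumes. For a real random variable $X$ with log-concave density
$e^{-\varphi}$ and entropy $h(X)$, they considered the convex typical sets
\begin{equation}\label{eq:typical}
T_m^\varepsilon(X)=\Bigl\{x\in\R^m:\sum_{i=1}^m\varphi(x_i)\le m(h(X)+\varepsilon)\Bigr\}
\end{equation}
and proved the existence of the \emph{intrinsic entropies}
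\begin{equation}\label{eq:JA}
h_X(\theta)=\lim_{\varepsilon\downarrow0}\lim_{m\to\infty}
\frac1m\log V_{\lfloor\theta m\rfloor}(T_m^\varepsilon(X)),
\qquad 0\le\theta\le1.
\end{equation}
They conjectured \cite{JA15} that independent log-concave $X$ and $Y$ satisfy
\begin{equation}\label{eq:conjecture}
e^{2h_{X+Y}(\theta)/\theta}\ge e^{2h_X(\theta)/\theta}+e^{2h_Y(\theta)/\theta},
\qquad 0<\theta\le1.
\end{equation}
At $\theta=1$ this is the Shannon--Stam inequality, and Gaussian variables give
equality at every $\theta$. To our knowledge the range $0<\theta<1$ has remained
open.

In this paper we settle the conjecture and prove the inequality that replaces
it. Theorem~\ref{thm:false} shows that \eqref{eq:conjecture} is false for every
$\theta\in(0,1)$, even for two independent copies of a smooth, even perturbation
of a Gaussian variable. The fault lies in the sets \eqref{eq:typical}. Among
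convex sets of large probability they have essentially the least volume, but
their other intrinsic volumes can be exponentially larger than necessary. We
therefore study, for a log-concave random vector $X$ in $\R^n$, the quantity
\begin{equation}\label{eq:vj}
v_j(X,\delta)=\inf\{V_j(K):K\text{ a convex body},\ \Prob(X\in K)\ge\delta\},
\qquad v_j(X)=v_j(X,\tfrac12).
\end{equation}
Theorem~\ref{thm:epi} states that independent log-concave vectors satisfy
\[
v_j(X_1+\dots+X_k)^{2/j}\ge e^{-12/\sqrt j}\sum_{i=1}^kv_j(X_i)^{2/j},
\qquad 1\le j\le n.
\]
The factor depends neither on the dimension nor on the number of summands, and
the coordinates of each $X_i$ may be dependent. Applied to long sequences of
independent copies, the theorem gives \eqref{eq:conjecture} with no loss, once
the sets \eqref{eq:typical} are replaced by optimal ones
(Corollary~\ref{cor:limit}).

The main step is Theorem~\ref{thm:typical}. For each fixed $\delta$, it
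determines $\log v_j(X,\delta)$ within $O(\sqrt j)$ as
\[
\cH_j(X)=\inf_{\rho>0}\{\Lambda(\rho X)-j\log\rho\},
\qquad
\Lambda(X)=\sup_Z\{h(Z)-\pi\E|Z-X|^2\}.
\]
In particular, the least $V_j^{1/j}$ needed to capture $99\%$ of the mass exceeds
the least one needed to capture $1\%$ only by a factor $1+O(j^{-1/2})$. For $j=n$
this is the concentration of information for log-concave measures, due to Bobkov
and Madiman \cite{BM}, see also \cite{FMW}.

We follow the scheme by which Sadok \cite{Sadok} computed the exponential
profile of Orlicz balls, a class that contains the sets \eqref{eq:typical} for
smooth even $\varphi$. That scheme replaces an intrinsic volume by a Laplace
transform in a radius, chooses the tilt whose mean is exactly the target, and
undoes the transform by log-concavity, without a law of large numbers. Our
transform is the Wills functional
$\cW(K)=\sum_iV_i(K)=\int e^{-\pi\dist(z,K)^2}\dd z$, in which the radius is that
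of the parallel body. Heuristically, if $K$ contains the typical values of $X$,
then a vector $Z$ coupled with $X$ contributes a set of volume $e^{h(Z)}$ at
squared distance $\E|Z-X|^2$ from $K$. Thus $\Lambda(X)$ should be the least
possible value of $\log\cW(K)$. To prove this without independence, we construct
a convex function $f$ whose sublevel sets are nearly optimal, and we show that
the variance of $f(X)$ is bounded, in the limit, by the mean order
$\frac{\mathrm d}{\mathrm ds}\Lambda(sX)|_{s=1}$. At the exact-mean tilt this
order is $j$, which is why the dimension disappears from the error.

Several other ingredients come from earlier work. The supremum defining
$\Lambda$ is one step of the scheme of Jordan, Kinderlehrer, and Otto \cite{JKO},
and we regularize it by entropy as in \cite{Peyre,CPSV}. The use of Pr\'ekopa's
theorem along a Sinkhorn-type iteration is due to Fathi, Gozlan, and Prod'homme
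\cite{FGP}. The variance bound rests on the $H^{-1}$ inequality of Klartag
\cite{Klartag} and Barthe and Klartag \cite{BK}, which is also used in recent
thin-shell estimates \cite{KL,Letwin}. The subadditivity of quadratic transport
cost for independent sums goes back to Tanaka \cite{Tanaka}. For $j=n$,
geometric forms of the entropy power inequality were found by Szarek and
Voiculescu \cite{SV} and Barthe \cite{Barthe}, see Section~\ref{sec:known}.

\section{Setup and main results}\label{sec:setup}

\subsection{Notation and preliminaries}

We write $|\cdot|$ for the Euclidean norm, $B_2^n$ for its unit ball, and $G$ for
a standard Gaussian variable or vector. A \emph{convex body} is compact and convex
and has interior points. A random vector in $\R^n$ is \emph{log-concave} if it has
a log-concave density on $\R^n$. Such a vector has finite moments and finite
differential entropy $h$, and sums of independent log-concave vectors are
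log-concave. The vector formed by $m$ independent copies of $X$ is denoted by
$X^{(m)}$. We write $D$ for relative entropy, $I$ for mutual information, and
$d_2$ for the quadratic Wasserstein distance.

\emph{Entropy.} Call a random vector \emph{admissible} if its second moment and
its entropy are finite. We use the two variational inequalities
\begin{equation}\label{eq:gibbs}
\log\int e^{u(z)}\dd z\ge\E u(Z)+h(Z),
\qquad
\log\int e^u\dd\mu\ge\int u\dd\nu-D(\nu\|\mu).
\end{equation}
For independent admissible $Z_1,Z_2$ and $0<\lambda<1$, the Shannon--Stam
inequality in Lieb's form \cite{DCT} reads
\begin{equation}\label{eq:lieb}
h(\sqrt\lambda\,Z_1+\sqrt{1-\lambda}\,Z_2)\ge\lambda h(Z_1)+(1-\lambda)h(Z_2).
\end{equation}
If $X,Z_0,Z_1$ are admissible and each $Z_i$ is the image of $X$ under an optimal
map for the quadratic cost, then
\begin{equation}\label{eq:geodesic}
h((1-t)Z_0+tZ_1)\ge(1-t)h(Z_0)+th(Z_1),\qquad0\le t\le1,
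\end{equation}
see \cite[Proposition~9.3.9]{AGS}.

\emph{Log-concave measures.} By Pr\'ekopa's theorem, marginals of log-concave
functions are log-concave. If the density of a probability measure $\nu$ is
$e^{-a|x|^2/2}$ times a log-concave function, with $a>0$, then
\begin{equation}\label{eq:BL}
\Var_\nu(u)\le\frac1a\int|\nabla u|^2\dd\nu
\end{equation}
for smooth $u$. Both facts can be found in \cite{BL}. Finally, let $\mu$ be a
log-concave probability measure, and let $f$ be smooth with
$f,|\nabla f|\in L^2(\mu)$ and $\int\nabla f\dd\mu=0$. Then
\begin{equation}\label{eq:BK}
\Var_\mu(f)\le\sum_{i=1}^n\|\partial_if\|_{H^{-1}(\mu)}^2,
\end{equation}
where $\|w\|_{H^{-1}(\mu)}$ is the supremum of $\int wu\dd\mu$ over all
$u\in C_c^\infty(\R^n)$ with $\int|\nabla u|^2\dd\mu\le1$. This is proved in
\cite{BK}, and it is stated in this form in the introduction of \cite{KL}.

\subsection{Intrinsic volumes}

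We use the normalization
$\Vol(K+tB_2^n)=\sum_{j=0}^n\Vol_{n-j}(B_2^{n-j})V_j(K)t^{n-j}$. Each $V_j$ is
monotone under inclusion and homogeneous of degree $j$. The Alexandrov--Fenchel
inequality implies that the positive sequence $(j!\,V_j(K))_{j=0}^n$ is
log-concave \cite{McMullen}. Integrating Steiner's formula gives Hadwiger's
expression \cite{Hadwiger} for the Wills functional,
\begin{equation}\label{eq:wills}
\cW(K):=\sum_{j=0}^nV_j(K)=\int_{\R^n}e^{-\pi\dist(z,K)^2}\dd z .
\end{equation}
For $\theta\in(0,1)$ put
\[
g(\theta)=\frac\theta2\log(2\pi e)-\theta\log\theta-\frac{1-\theta}2\log(1-\theta)>0.
\]
Since $V_j(B_2^m)=\binom mj\Vol_m(B_2^m)/\Vol_{m-j}(B_2^{m-j})$, Stirling's
formula gives
\begin{equation}\label{eq:ball}
\lim_{m\to\infty}\frac1m\log V_{\lfloor\theta m\rfloor}(r\sqrt m\,B_2^m)
=g(\theta)+\theta\log r,\qquad r>0.
\end{equation}

\subsection{Variational exponent}

For a log-concave vector $X$ in $\R^n$ and a real order $s\in(0,n]$, define
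\begin{equation}\label{eq:def}
\Lambda(X)=\sup_Z\{h(Z)-\pi\E|Z-X|^2\},
\qquad
\cH_s(X)=\inf_{\rho>0}\{\Lambda(\rho X)-s\log\rho\}.
\end{equation}
The supremum runs over all admissible $Z$ in $\R^n$ and all couplings of $Z$ with
$X$. Both quantities are finite by Lemma~\ref{lem:basic}.

\subsection{Main results}

\begin{theorem}[Failure of the conjecture]\label{thm:false}
Fix $\theta\in(0,1)$. Let $X$ and $X'$ be independent with density proportional to
\[
e^{-x^2/2}\Bigl(1+\frac{\cos\omega x}{4\omega^2}\Bigr).
\]
This density is log-concave for $\omega\ge1$, and for all sufficiently large
$\omega$,
\[
e^{2h_{X+X'}(\theta)/\theta}<e^{2h_X(\theta)/\theta}+e^{2h_{X'}(\theta)/\theta}.
\]
\end{theorem}

\begin{theorem}[Smallest typical sets]\label{thm:typical}
Let $X$ be log-concave in $\R^n$, let $j\in\{1,\dots,n\}$, and let
$0<\delta\le1/2$. Then
\[
\cH_j(X)-\sqrt{\frac j\delta}-\frac1{4\delta}-\log\frac{e\sqrt j}\delta
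\le\log v_j(X,\delta)\le\log v_j(X,1-\delta)
\le\cH_j(X)+\sqrt{\frac{2j}\delta}.
\]
\end{theorem}

\begin{theorem}[Entropy power inequality]\label{thm:epi}
Let $X_1,\dots,X_k$ be independent log-concave vectors in $\R^n$ with sum $S$.
For every real $s\in(0,n]$,
\begin{equation}\label{eq:exact}
e^{2\cH_s(S)/s}\ge\sum_{i=1}^ke^{2\cH_s(X_i)/s},
\end{equation}
and for every $j\in\{1,\dots,n\}$,
\begin{equation}\label{eq:geometric}
v_j(S)^{2/j}\ge e^{-12/\sqrt j}\sum_{i=1}^kv_j(X_i)^{2/j}.
\end{equation}
\end{theorem}

\begin{corollary}[Optimal intrinsic entropies]\label{cor:limit}
Let $X$ be log-concave in $\R^d$. For all $s\in(0,d]$ and $\delta\in(0,1)$,
\[
\lim_{m\to\infty}\frac1m\log v_{\lfloor sm\rfloor}(X^{(m)},\delta)=\cH_s(X).
\]
These growth rates satisfy the entropy power inequality \eqref{eq:exact}. If
$d=1$, then $\cH_\theta(X)\le h_X(\theta)$ for all $\theta\in(0,1]$.
\end{corollary}

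\section{The transform and the exact inequality}\label{sec:transform}

\begin{lemma}[Properties of the transform]\label{lem:basic}
Let $X$ be log-concave in $\R^n$.
\begin{enumerate}[label=\textnormal{(\roman*)},nosep]
\item For $\rho>0$ we have $\max\{0,h(X)+n\log\rho\}\le\Lambda(\rho X)<\infty$.
Consequently $\frac snh(X)\le\cH_s(X)<\infty$. Moreover,
$\cH_s(aX)=\cH_s(X)+s\log a$ for $a>0$.
\item The function $\rho\mapsto\Lambda(\rho X)$ is concave on $(0,\infty)$.
\item If $X_k$ are log-concave and $d_2(X_k,X)\to0$, then
$\Lambda(X_k)\to\Lambda(X)$.
\item $\Lambda(X^{(m)})=m\Lambda(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The choice $Z=\rho X$ gives the bound $h(X)+n\log\rho$. The choice
$Z=\rho X+G/\sqrt{2\pi}$, with $G$ independent of $X$, has entropy at least $n/2$
and cost $n/2$, so it gives the bound $0$. Finiteness follows from
$h(Z)\le\frac n2\log(2\pi e\E|Z|^2/n)$ and
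$|Z-\rho X|^2\ge\frac12|Z|^2-\rho^2|X|^2$. The lower bound on $\cH_s$ follows from
$\max\{0,t\}\ge st/n$, and the scaling rule from a change of variable in the
infimum.

(ii) For a given law of $Z$, the best coupling with $\rho X$ is obtained by
applying Brenier's map to $X$, whatever the value of $\rho>0$. Let $Z_0,Z_1$ be
such competitors for $\rho_0X,\rho_1X$. By \eqref{eq:geodesic} and the convexity
of $|\cdot|^2$, the vector $(1-t)Z_0+tZ_1$ is a competitor for
$((1-t)\rho_0+t\rho_1)X$ whose value is at least the corresponding convex
combination of the two values.

(iii) For $q>1$ we have $|z-y|^2\le q^2|z-y'|^2+C_q|y-y'|^2$ with
$C_q=q^2/(q^2-1)$. Gluing couplings and using $h(qZ)=h(Z)+n\log q$, we get
\[
\Lambda(Y)\ge\Lambda(qY')-n\log q-\pi C_q\,d_2(Y,Y')^2
\]
for log-concave $Y,Y'$. Apply this to the pairs $(X_k,X)$ and $(X/q,X_k/q)$. Then
\[
\Lambda(qX)-n\log q\le\liminf_k\Lambda(X_k)\le\limsup_k\Lambda(X_k)
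\le\Lambda(X/q)+n\log q .
\]
By (i) and (ii), both outer terms tend to $\Lambda(X)$ as $q\downarrow1$.

(iv) Product couplings give one inequality, and subadditivity of entropy gives
the other.
\end{proof}

\begin{proof}[Proof of \eqref{eq:exact}]
By induction it is enough to treat two independent vectors $X$ and $Y$. Take
independent admissible couplings $(X,Z_1)$ and $(Y,Z_2)$. Translating $Z_1$ and
$Z_2$ so that $Z_1-X$ and $Z_2-Y$ are centered preserves the entropies and does
not increase the costs. After this translation,
\[
\E\bigl|\sqrt\lambda\,(Z_1-X)+\sqrt{1-\lambda}\,(Z_2-Y)\bigr|^2
=\lambda\E|Z_1-X|^2+(1-\lambda)\E|Z_2-Y|^2 .
\]
Together with \eqref{eq:lieb}, this yields
$\Lambda(\sqrt\lambda X+\sqrt{1-\lambda}\,Y)\ge\lambda\Lambda(X)+(1-\lambda)\Lambda(Y)$.
Apply the last inequality to $\rho X$ and $\rho Y$, subtract $s\log\rho$, and take
the infimum over $\rho$. We obtain
\begin{equation}\label{eq:linear}
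\cH_s(\sqrt\lambda X+\sqrt{1-\lambda}\,Y)\ge\lambda\cH_s(X)+(1-\lambda)\cH_s(Y).
\end{equation}
Put $N=e^{2\cH_s/s}$, so that $N(aX)=a^2N(X)$, and let
$\lambda=N(X)/(N(X)+N(Y))$. Both $X/\sqrt\lambda$ and $Y/\sqrt{1-\lambda}$ have
$N$ equal to $N(X)+N(Y)$. Inequality \eqref{eq:linear} for these two vectors is
\eqref{eq:exact}.
\end{proof}

\section{The Wills functional of typical sets}\label{sec:potential}

We now compare $\Lambda(X)$ with $\log\cW(K)$ for bodies $K$ of large probability.
To avoid questions of regularity, we first assume that $X$ is bounded and
penalize the coupling in \eqref{eq:def} by its mutual information divided by a
large parameter $p$.

\subsection{A convex potential with small variance}

\begin{proposition}[Regularized potential]\label{prop:potential}
Let the law $\mu$ of $X$ have a log-concave density that vanishes outside a convex
body $B$ and lies between two positive constants on $B$. For every $p>1$ there
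are a smooth convex function $f=f_p$ on $\R^n$ and a number $J_p\in[0,n]$ with
the following properties, where $m_p=\E f(X)$.
\begin{enumerate}[label=\textnormal{(\roman*)},nosep]
\item $\Var f(X)\le J_p$.
\item $m_p\to\Lambda(X)$ as $p\to\infty$.
\item $\Lambda(sX)\ge m_p+J_p\log s-ns^2/(2p)$ for every $s>0$.
\item $\cW(K)\ge\E[e^{f(X)}\one_K(X)]$ for every convex body $K$.
\item If $K=\{x\in B:f(x)\le b\}$ and $\mu(K)\ge1/2$, then
$\log\cW(K)\le b+\epsilon_p$. Here $\epsilon_p$ depends only on $\mu$ and $p$, and
$\epsilon_p\to0$ as $p\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Write $c(z,x)=\pi|z-x|^2$. For $f\in C(B)$ define
\[
\Phi_f(z)=-\frac1p\log\int_Be^{-pf(x)-pc(z,x)}\dd\mu(x),
\qquad
\mathcal Tf(x)=\frac1p\log\int_{\R^n}e^{(p-1)\Phi_f(z)-pc(z,x)}\dd z .
\]
As $B$ is bounded, $\Phi_f(z)=\pi|z|^2+O(1+|z|)$. Hence the second integral
converges for all $x\in\R^n$, and $\mathcal Tf$ is smooth. The definitions give
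\[
\|\mathcal Tf-\mathcal T\tilde f\|_{C(B)}
\le\Bigl(1-\frac1p\Bigr)\sup_{\R^n}|\Phi_f-\Phi_{\tilde f}|
\le\Bigl(1-\frac1p\Bigr)\|f-\tilde f\|_{C(B)} .
\]
If $f$ is convex, then $\Phi_f$ is convex by Pr\'ekopa's theorem. In that case
\begin{equation}\label{eq:shift}
\mathcal Tf(x)=\frac1p\log\int_{\R^n}e^{(p-1)\Phi_f(x+y)-p\pi|y|^2}\dd y
\end{equation}
is convex by H\"older's inequality. The convex functions form a closed subset of
$C(B)$, so $\mathcal T$ has a convex fixed point $f$. We extend it to $\R^n$ as
$\mathcal Tf$ and write $\Phi=\Phi_f$.

\emph{The coupling.} Consider the measure
\[
e^{(p-1)\Phi(z)-pf(x)-pc(z,x)}\dd\mu(x)\dd z .
\]
Its $x$-marginal is $\mu$ because $\mathcal Tf=f$, and its $z$-marginal is
$e^{-\Phi(z)}\dd z$ by the definition of $\Phi$. It is therefore the law of a pair
$(X,Z)$. In particular $\int e^{-\Phi}=1$, the vector $Z$ is admissible, and
$h(Z)=\E\Phi(Z)$. With respect to the product of its marginals, the pair has
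density $e^\iota$, where
\begin{equation}\label{eq:iota}
\iota(x,z)=p\bigl(\Phi(z)-f(x)-c(z,x)\bigr).
\end{equation}
The conditional mean $\E[\iota(X,Z)\mid X]$ is a relative entropy, so it is
nonnegative. Taking expectations in \eqref{eq:iota}, we find
\begin{equation}\label{eq:mp}
m_p\le h(Z)-\E c(Z,X)\le\Lambda(X).
\end{equation}

Let $\mu_z$ be the law of $X$ given $Z=z$. It is proportional to
$e^{-pf-pc(z,\cdot)}\mu$, so \eqref{eq:BL} holds for it with $a=2\pi p$. For
smooth $u$ put $\bar u(z)=\int u\dd\mu_z$. Differentiation gives
\begin{equation}\label{eq:derivative}
\partial_i\bar u(z)=2\pi p\,\Cov_{\mu_z}(u,x_i).
\end{equation}
Let $T(z)=\int x\dd\mu_z(x)\in B$. Then $\nabla\Phi(z)=2\pi(z-T(z))$. The Jacobian
matrix $T'(z)=2\pi p\Cov(\mu_z)$ is symmetric, and by \eqref{eq:BL} its
eigenvalues lie in $[0,1]$. We set
\begin{equation}\label{eq:Jp}
J_p=\E\tr T'(Z)=2\pi p\,\E|X-T(Z)|^2\in[0,n].
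\end{equation}

\emph{(i) The variance.} Differentiating \eqref{eq:shift} shows that
$\nabla f(X)=(1-\frac1p)\E[\nabla\Phi(Z)\mid X]$. For $u\in C_c^\infty(\R^n)$ it
follows that
\[
\E[\partial_if(X)u(X)]
=\Bigl(1-\frac1p\Bigr)\E[\partial_i\Phi(Z)\bar u(Z)]
=\Bigl(1-\frac1p\Bigr)\E\,\partial_i\bar u(Z).
\]
The last step is an integration by parts against $e^{-\Phi}$. It is justified
because $\bar u$ and $\nabla\bar u$ are bounded, $\nabla\Phi$ grows linearly, and
$e^{-\Phi}$ has Gaussian decay. By \eqref{eq:derivative} and \eqref{eq:BL},
\[
|\partial_i\bar u(z)|^2\le2\pi p\Var_{\mu_z}(x_i)\int|\nabla u|^2\dd\mu_z .
\]
The Cauchy--Schwarz inequality now gives
\[
\bigl|\E[\partial_if(X)u(X)]\bigr|^2
\le2\pi p\,\E[\Var(X_i\mid Z)]\;\E|\nabla u(X)|^2 .
\]
Choosing $u=1$ near $B$ shows that $\E\nabla f(X)=0$. The same inequality bounds
$\|\partial_if\|^2_{H^{-1}(\mu)}$ by $2\pi p\,\E\Var(X_i\mid Z)$. These bounds add
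up to $J_p$, so (i) follows from \eqref{eq:BK}.

\emph{(ii) The mean.} Let $(X,Z')$ be any admissible coupling, and let
$Z''=Z'+\eta G$ with $\eta>0$ and $G$ independent of $(X,Z')$. Then
$h(Z'')\ge h(Z')$ and $I(X;Z'')\le h(Z'')-h(\eta G)<\infty$. Apply the second
inequality in \eqref{eq:gibbs} to the integral defining $\Phi(z)$, with $\nu$ the
law of $X$ given $Z''=z$, and average over $z$. This gives
\[
\E\Phi(Z'')\le m_p+\E c(Z'',X)+\frac1pI(X;Z'').
\]
Since $\int e^{-\Phi}=1$, the first inequality in \eqref{eq:gibbs} gives
$h(Z'')\le\E\Phi(Z'')$. Therefore
\[
\liminf_{p\to\infty}m_p\ge h(Z')-\E c(Z',X)-\pi n\eta^2 .
\]
Let $\eta\downarrow0$, take the supremum over $Z'$, and use \eqref{eq:mp}.

\emph{(iii) Dilations.} The map $z\mapsto z+(s-1)T(z)$ has a symmetric Jacobian
matrix with eigenvalues between $\min\{1,s\}$ and $\max\{1,s\}$. It is therefore a
diffeomorphism of $\R^n$. Put $Z_s=Z+(s-1)T(Z)$. Concavity of the logarithm gives
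$\log(1+(s-1)t)\ge t\log s$ for $t\in[0,1]$, so
\[
h(Z_s)=h(Z)+\E\log\det\bigl(\mathrm{Id}+(s-1)T'(Z)\bigr)\ge h(Z)+J_p\log s .
\]
The two terms of $Z_s-sX=(Z-T(Z))+s(T(Z)-X)$ are orthogonal in $L^2$. By
\eqref{eq:Jp},
\[
\E c(Z_s,sX)=\pi\E|Z-T(Z)|^2+\frac{s^2J_p}{2p}\le\E c(Z,X)+\frac{ns^2}{2p}.
\]
Now (iii) follows from the first inequality in \eqref{eq:mp}.

\emph{(iv) Arbitrary bodies.} For every $z$ we have
$e^{-\pi\dist(z,K)^2}\ge\int_Ke^{-c(z,x)}\dd\mu_z(x)$. Integrating in $z$ and using
\eqref{eq:wills} and \eqref{eq:iota}, we obtain
\[
\cW(K)\ge\E\bigl[e^{\Phi(Z)-c(Z,X)}\one_K(X)\bigr]
=\E\bigl[e^{f(X)}\one_K(X)\,e^{\iota(X,Z)/p}\bigr].
\]
By Jensen's inequality, $\E[e^{\iota/p}\mid X]\ge1$. This proves (iv).

\emph{(v) Sublevel sets.} Let $\Delta$ be the diameter of $B$, and let $a>0$ be the
ratio of the infimum of the density on $B$ to its supremum. Fix $z$, let $x_0$ be
the point of $K$ nearest to $z$, and put $d=|z-x_0|$. The set
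$K'=(1-\frac1p)x_0+\frac1pK$ lies in $K$ and has $\mu(K')\ge ap^{-n}/2$. On $K'$
we have $f\le b$ and
\[
|z-x|^2\le(d+\Delta/p)^2\le td^2+2\Delta^2/p,\qquad t=1+1/p .
\]
Restricting the integral that defines $\Phi(z)$ to $K'$ gives
\[
e^{-\Phi(z)}\ge(ap^{-n}/2)^{1/p}\,e^{-b-2\pi\Delta^2/p}\,e^{-\pi t\dist(z,K)^2}.
\]
The left side integrates to $1$, and the last factor integrates to
$t^{-n/2}\cW(\sqrt t\,K)\ge t^{-n/2}\cW(K)$. Thus (v) holds with
$\epsilon_p=p^{-1}\bigl(\log(2p^n/a)+2\pi\Delta^2+n/2\bigr)$.
\end{proof}

\subsection{Removing the regularization}

\begin{proposition}[Typical values of the transform]\label{prop:wills}
Let $X$ be log-concave in $\R^n$. The function $s\mapsto\Lambda(sX)$ is
differentiable at $s=1$, and its derivative $J=J(X)$ lies in $[0,n]$. For
$0<\delta\le1/2$ the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)},nosep]
\item Every convex body $K$ with $\Prob(X\in K)\ge\delta$ satisfies
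\[
\log\cW(K)\ge\Lambda(X)-\sqrt{J/\delta}-\log(1/\delta).
\]
\item For every $\epsilon>0$ there is a convex body $K$ with
$\Prob(X\in K)\ge1-\delta$ and
\[
\log\cW(K)\le\Lambda(X)+\sqrt{2J/\delta}+\epsilon .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu$ be the law of $X$. Exhaust the interior of its support by an increasing
sequence of convex bodies $B_k$, and let $X_k$ have the law
$\mu_k=\mu(\,\cdot\mid B_k)$. The density of $\mu$ is continuous and positive on
$B_k$, so Proposition~\ref{prop:potential} applies to $X_k$. Also
$d_2(X_k,X)\to0$, whence $\Lambda(sX_k)\to\Lambda(sX)$ for every $s>0$ by
Lemma~\ref{lem:basic}(iii).

For each $k$, choose $p=p_k\ge k$ so large that the mean in (ii) is within $1/k$
of $\Lambda(X_k)$ and the error in (v) is at most $1/k$. Denote the resulting
objects by $f_k,m_k,J_k$. Then $m_k\to\Lambda(X)$, and along a subsequence
$J_k\to J\in[0,n]$. Property (iii) becomes
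\[
\Lambda(sX)\ge\Lambda(X)+J\log s,\qquad s>0,
\]
with equality at $s=1$. The left side is concave in $s$. A concave function that
is touched from below at an interior point by a differentiable function is
differentiable there, with the same derivative. Hence the derivative exists and
equals $J$.

(a) By (i) and the Cauchy--Schwarz inequality,
$\E[f_k(X_k)\mid X_k\in K]\ge m_k-\sqrt{J_k/\mu_k(K)}$. Property (iv) and Jensen's
inequality then give
\[
\log\cW(K)\ge\log\mu_k(K)+m_k-\sqrt{J_k/\mu_k(K)} .
\]
Let $k\to\infty$ and use $\mu_k(K)\to\mu(K)\ge\delta$.

(b) Put $K_k=\{x\in B_k:f_k(x)\le m_k+\sqrt{2J_k/\delta}\}$. By (i) and
Chebyshev's inequality, $\mu_k(K_k)\ge1-\delta/2$. Thus $K_k$ is a convex body,
and $\mu(K_k)\ge1-\delta$ for large $k$. By (v),
$\log\cW(K_k)\le m_k+\sqrt{2J_k/\delta}+1/k$. Take $k$ large.
\end{proof}

\section{Exact-mean inversion}\label{sec:inversion}

The numbers $\rho^iV_i(K)/\cW(\rho K)$ form a probability distribution on the
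orders $i$. A suitable tilt $\rho$ makes a prescribed order $j$ carry mass at
least $1/(e\sqrt j)$. This is the discrete counterpart of the density bound in
\cite[Section~5]{Sadok}. Inequalities of this type for coefficients of
polynomials are due to Gurvits \cite{Gurvits}.

\begin{lemma}[Recovering one intrinsic volume]\label{lem:inversion}
For every convex body $K\subseteq\R^n$ and $1\le j\le n$, we have
$V_j(K)\le\rho^{-j}\cW(\rho K)$ for all $\rho>0$, and
$\rho^{-j}\cW(\rho K)\le e\sqrt j\,V_j(K)$ for some $\rho>0$.
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{eq:wills}. Put $a_i=i!\,V_i(K)$ and
$r=a_j/a_{j-1}$. Log-concavity gives $a_i\le a_jr^{i-j}$ for all $i$. So the
sequence $\rho^iV_i(K)$ is dominated by a multiple of the Poisson weights with
mean $r\rho$, with equality at $i=j$. Choose $\rho=j/r$, which makes this mean
equal to $j$. Then
\[
\cW(\rho K)\le a_jr^{-j}e^{r\rho}=\rho^jV_j(K)\,\frac{j!\,e^j}{j^j}
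\le e\sqrt j\,\rho^jV_j(K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Put $\psi(\rho)=\Lambda(\rho X)-j\log\rho$, so that $\cH_j(X)=\inf\psi$.
Proposition~\ref{prop:wills}, applied to $\rho X$, shows that $\psi$ is
differentiable and that
\begin{equation}\label{eq:mean}
\rho\psi'(\rho)=J(\rho X)-j .
\end{equation}

\emph{Upper bound.} Fix $\epsilon>0$. We claim that some $\rho$ satisfies
$J(\rho X)\le j$ and $\psi(\rho)\le\cH_j(X)+\epsilon$. If $j=n$, the first
condition holds for all $\rho$. If $j<n$, Lemma~\ref{lem:basic}(i) shows that
$\psi$ tends to $+\infty$ at both ends of $(0,\infty)$. It then has a minimizer,
and by \eqref{eq:mean} the mean order $J(\rho X)$ at this minimizer is exactly
$j$. This proves the claim.

Apply Proposition~\ref{prop:wills}(b) to $\rho X$ and write the resulting body as
$\rho K$. Then $\Prob(X\in K)\ge1-\delta$, and by Lemma~\ref{lem:inversion},
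\[
\log V_j(K)\le\log\cW(\rho K)-j\log\rho\le\cH_j(X)+\sqrt{2j/\delta}+2\epsilon .
\]

\emph{Lower bound.} Let $\Prob(X\in K)\ge\delta$. Take the tilt $\rho$ that
Lemma~\ref{lem:inversion} provides for $K$, and put $J=J(\rho X)$.
Proposition~\ref{prop:wills}(a), applied to $\rho X$ and $\rho K$, gives
\begin{equation}\label{eq:lower}
\log V_j(K)\ge\psi(\rho)-\sqrt{J/\delta}-\log\frac{e\sqrt j}\delta .
\end{equation}
If $J\le j$, we are done. Otherwise put $s=j/J$ and $w=\sqrt J-\sqrt j$. By
concavity, $\Lambda(s\rho X)\le\Lambda(\rho X)-(1-s)J$. Hence
\[
\psi(\rho)\ge\psi(s\rho)+J-j-j\log\frac Jj\ge\cH_j(X)+w^2,
\]
where the last step is $\log y\le y-1$ with $y=\sqrt{J/j}$. Finally,
\[
w^2-\sqrt{J/\delta}=w^2-\frac w{\sqrt\delta}-\sqrt{j/\delta}
\ge-\frac1{4\delta}-\sqrt{j/\delta}.
\]
Substituting these two bounds in \eqref{eq:lower} completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:geometric}]
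Since $\sqrt{2j}+\frac12+\log(2e\sqrt j)\le4\sqrt j$, the case $\delta=1/2$ of
Theorem~\ref{thm:typical} gives
\[
\cH_j(X)-4\sqrt j\le\log v_j(X)\le\cH_j(X)+2\sqrt j .
\]
Use the left inequality for $S$, then \eqref{eq:exact}, and then the right
inequality for each $X_i$. This completes the proof of Theorem~\ref{thm:epi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Let $j=\lfloor sm\rfloor$. Lemma~\ref{lem:basic}(iv) gives
$\cH_j(X^{(m)})=m\cH_{j/m}(X)$. By Theorem~\ref{thm:typical}, this differs from
$\log v_j(X^{(m)},\delta)$ by $O(\sqrt m)$. The function $s\mapsto\cH_s(X)$ is a
finite infimum of affine functions, so it is continuous on $(0,d)$. For $s=d$ we
have $j/m=d$ exactly. This proves the limit. The last assertion holds because
$T_m^\varepsilon(X)$ is a convex body that contains $X^{(m)}$ with probability
tending to one.
\end{proof}

\section{The counterexample}\label{sec:counter}

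The set $T_m^\varepsilon(X)$ also contains the typical sequences of every variable
$U$ with $\E\varphi(U)\le h(X)$. The next lemma turns such a variable into a lower
bound on $h_X(\theta)$.

\begin{lemma}[A lower bound for the intrinsic entropy]\label{lem:test}
Let $X$ have an even log-concave density $e^{-\varphi}\le1$, and let
$\theta\in(0,1)$. Let $U$ be a square integrable function of a standard Gaussian
variable $G$, with $\E\varphi(U)\le h(X)$ and $\beta=\E[GU]>0$. Put
$\eta=\E U^2-\beta^2$. Then, for every $R\ge1$,
\[
h_X(\theta)\ge\min\bigl\{g(\theta)+\theta\log\beta-\pi R^2\eta,\
(1-\theta)\log R\bigr\}.
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, and write $T=T_m^\varepsilon(X)$, $j=\lfloor\theta m\rfloor$,
and $\theta_m=j/m$. By Lemma~\ref{lem:inversion}, it suffices to bound
$m^{-1}\log(\rho^{-j}\cW(\rho T))$ from below,uniformly in $\rho>0$, by the stated minimum plus $o(1)$.

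\emph{The range $\rho\ge R$.} As the density is at most one,
\[
\rho^{-j}\cW(\rho T)\ge\rho^{m-j}\Vol(T)\ge R^{m-j}\,\Prob(X^{(m)}\in T).
\]
The probability tends to one, which gives the rate $(1-\theta)\log R$.

\emph{The range $\rho\le R$.} Let $(G^{(m)},U^{(m)})$ consist of $m$ independent
copies of $(G,U)$. Put $U'=U^{(m)}$ if $U^{(m)}\in T$, and $U'=0\in T$ otherwise.
The second case has probability $o(1)$, and $|U^{(m)}|^2/m$ converges in $L^1$.
Hence $\E|U'-U^{(m)}|^2=o(m)$, and
\[
\beta_m:=\frac1m\E\langle G^{(m)},U'\rangle\to\beta,
\qquad
\eta_m:=\frac1m\E|U'|^2-\beta_m^2\to\eta .
\]
Note that $\eta_m\ge0$. Apply \eqref{eq:gibbs} to \eqref{eq:wills} with
$Z=bG^{(m)}$, $b>0$. Since $\dist(Z,\rho T)\le|Z-\rho U'|$, we get
\[
\frac1m\log\cW(\rho T)\ge\frac12\log(2\pi eb^2)-\pi(b-\rho\beta_m)^2-\pi\rho^2\eta_m .
\]
Take $b=\rho\beta_m+\sqrt{(1-\theta_m)/(2\pi)}$. By the weighted
arithmetic--geometric mean inequality, the first two terms add up to
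\begin{equation}\label{eq:amgm}
\frac{\theta_m}2+\log\bigl(\sqrt{2\pi}\,\rho\beta_m+\sqrt{1-\theta_m}\bigr)
\ge g(\theta_m)+\theta_m\log(\rho\beta_m).
\end{equation}
Therefore
$m^{-1}\log(\rho^{-j}\cW(\rho T))\ge g(\theta_m)+\theta_m\log\beta_m-\pi R^2\eta_m$,
and we let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Put $\kappa=1/(4\omega^2)$. The density of $X$ is $e^{-\varphi}$, where
\[
\varphi(x)=\frac{x^2}2-\log(1+\kappa\cos\omega x)+C_\omega,
\qquad
e^{C_\omega}=\sqrt{2\pi}\,(1+\kappa e^{-\omega^2/2}).
\]
For $\omega\ge1$ we have $e^{-\varphi}\le1$ and
$\varphi''\ge1-\kappa\omega^2/(1-\kappa)\ge2/3$.

All error terms below refer to $\omega\to\infty$. If $Y$ is centered Gaussian with
variance in $[1,2]$, then the means of $\cos\omega Y$, $\cos2\omega Y$,
$Y\sin\omega Y$, and $Y^2\cos\omega Y$ are $O(\omega^{-4})$. Also
$\log(1+\kappa\cos t)=\kappa\cos t+O(\omega^{-4})$ uniformly in $t$. It follows
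that $\E X^2=1+O(\omega^{-4})$ and $\E\cos\omega X=O(\omega^{-2})$, and so
\begin{equation}\label{eq:hX}
h(X)=C_\omega+\tfrac12+O(\omega^{-4}).
\end{equation}

\emph{One summand.} Define
\[
R=\exp\frac{g(\theta)+1}{1-\theta},\qquad
a=\frac\theta{16\pi R^2}<\frac16,\qquad
\sigma^2=1+\frac a{8\omega^2},
\]
and set $Y=\sigma G$ and $U=Y-(a/\omega)\sin\omega Y$. In the notation of
Lemma~\ref{lem:test},
\[
\E U^2=\sigma^2+\frac{a^2}{2\omega^2}+O(\omega^{-4}),\qquad
\beta=\sigma+O(\omega^{-4}),\qquad
\eta=\frac{a^2}{2\omega^2}+O(\omega^{-4}).
\]
Taylor's formula gives $\cos(t-a\sin t)\ge\cos t+a\sin^2t-a^2/2$, and hence
$\E\cos\omega U\ge(a-a^2)/2+O(\omega^{-4})$. Together with \eqref{eq:hX}, this
yields
\[
\E\varphi(U)-h(X)
\le\frac1{\omega^2}\Bigl(\frac a{16}+\frac{a^2}4-\frac{a-a^2}8\Bigr)+O(\omega^{-4})
=-\frac{a(1-6a)}{16\omega^2}+O(\omega^{-4}).
\]
The right side is negative for large $\omega$, so Lemma~\ref{lem:test} applies.
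The first term in its minimum is
\[
g(\theta)+\frac{\theta a}{16\omega^2}-\frac{\pi R^2a^2}{2\omega^2}+O(\omega^{-4})
=g(\theta)+\frac{\theta a}{32\omega^2}+O(\omega^{-4}),
\]
and the second is $g(\theta)+1$. Thus
\begin{equation}\label{eq:one}
e^{2h_X(\theta)/\theta}\ge e^{2g(\theta)/\theta}
\Bigl(1+\frac a{16\omega^2}+O(\omega^{-4})\Bigr).
\end{equation}

\emph{The sum.} Let $\xi$ be centered Gaussian with variance $1/2$. The density of
$S=X+X'$ at $x$ is
\[
\frac{e^{-x^2/4}}{\sqrt{4\pi}\,(1+\kappa e^{-\omega^2/2})^2}\;
\E\Bigl[\bigl(1+\kappa\cos\omega(\tfrac x2+\xi)\bigr)
\bigl(1+\kappa\cos\omega(\tfrac x2-\xi)\bigr)\Bigr].
\]
We have $\E\cos\omega(\frac x2\pm\xi)=e^{-\omega^2/4}\cos(\omega x/2)$ and
$\kappa^2=O(\omega^{-4})$. So the negative logarithm of this density is
$x^2/4+\frac12\log(4\pi)+O(\omega^{-4})$, uniformly in $x$. Since
$\E S^2=2+O(\omega^{-4})$, it follows that
$h(S)=\frac12+\frac12\log(4\pi)+O(\omega^{-4})$ and
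\[
T_m^\varepsilon(S)\subseteq
\bigl\{x\in\R^m:|x|^2\le m\bigl(2+4\varepsilon+O(\omega^{-4})\bigr)\bigr\}.
\]
By monotonicity and \eqref{eq:ball},
$e^{2h_S(\theta)/\theta}\le e^{2g(\theta)/\theta}(2+O(\omega^{-4}))$. For large
$\omega$ this is strictly less than twice the right side of \eqref{eq:one}.
\end{proof}

\section{Consistency with known cases}\label{sec:known}

\emph{The top order.}
Let $X$ be log-concave in $\R^n$. Lemma~\ref{lem:basic}(i) gives
$\cH_n(X)\ge h(X)$. The typical sets \eqref{eq:typical}, formed in $(\R^n)^m$, are
convex and have volume at most $e^{m(h(X)+\varepsilon)}$, so
Corollary~\ref{cor:limit} gives the reverse inequality. Thus $\cH_n=h$, and
\eqref{eq:exact} at $s=n$ is the Shannon--Stam inequality. For a standard Gaussian
vector and $j=n$, the optimal sets in \eqref{eq:vj} are Euclidean balls. The
central limit theorem for $|G|^2$ then shows that
$\log v_n(G,\frac34)-\log v_n(G,\frac14)$ has order $\sqrt n$. So the order
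$\sqrt j$ of the error in Theorem~\ref{thm:typical} cannot be lowered in general.

\emph{Gaussian variables.}
If $X$ is real and log-concave with variance $\sigma^2$, then a ball of radius
$(\sigma+\varepsilon)\sqrt m$ contains $X^{(m)}$ with probability tending to one.
By \eqref{eq:ball} and Corollary~\ref{cor:limit},
\[
\cH_\theta(X)\le g(\theta)+\theta\log\sigma,\qquad0<\theta<1 .
\]
For $X=\sigma G$, the choice $Z=bG$ and the computation \eqref{eq:amgm} give
equality. Hence $\cH_\theta$ and \eqref{eq:JA} agree on Gaussian variables, and
these maximize $\cH_\theta$ at fixed variance. By \eqref{eq:one}, they do not
maximize $h_X(\theta)$, and the two entropies differ for the variable of
Theorem~\ref{thm:false}. In any dimension, the scaling rule in
Lemma~\ref{lem:basic}(i) shows that centered Gaussian vectors with proportional
covariance matrices give equality in \eqref{eq:exact}.

\emph{Restricted Minkowski sums.}
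Let $A,B,C\subseteq\R^n$ be convex bodies such that $x+y\in C$ for at least half
of the pairs $(x,y)\in A\times B$, in measure. Apply \eqref{eq:geometric} to the
uniform distributions on $A$ and $B$. By Blaschke's selection theorem, the infima
in \eqref{eq:vj} are attained at convex bodies $A'\subseteq A$ and
$B'\subseteq B$, each with at least half of the volume. They satisfy
\[
V_j(C)^{2/j}\ge e^{-12/\sqrt j}\bigl(V_j(A')^{2/j}+V_j(B')^{2/j}\bigr).
\]
For $j=n$ this is an inequality of the kind proved, for general measurable sets,
in \cite{SV,Barthe}. The factor in \eqref{eq:geometric} cannot be replaced by one.
Indeed, for independent $X,Y$ uniform on $[0,1]$, we have $v_1(X)=v_1(Y)=1/2$,
while $v_1(X+Y)^2=(2-\sqrt2)^2<1/2$.

\section{Concluding remarks}

\emph{The error term.}
At probability exactly $1/2$, the term of order $\sqrt j$ vanishes in the Gaussian
example of Section~\ref{sec:known}. We do not know whether the exponent
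$12/\sqrt j$ in \eqref{eq:geometric} can be replaced by $O(1/j)$.

\emph{Equality cases.}
We have not determined whether Gaussian vectors are the only extremizers of
\eqref{eq:exact} when $s<n$.

\emph{Monotonicity in the central limit theorem.}
For independent copies $X_1,X_2,\dots$ of a log-concave vector, \eqref{eq:exact}
shows that $\cH_s((X_1+\dots+X_k)/\sqrt k)$ is nondecreasing along the powers of
two. For $s=n$ it is nondecreasing along all integers \cite{ABBN}. Our argument
does not decide whether this persists for $s<n$.

\section*{Declaration of AI use}

The proofs and the text of this paper were produced by the language model Claude
(Anthropic).

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e,
\emph{Gradient flows in metric spaces and in the space of probability measures},
2nd ed., Birkh\"auser, 2008.

\bibitem{ABBN} S.~Artstein, K.~Ball, F.~Barthe, and A.~Naor,
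Solution of Shannon's problem on the monotonicity of entropy,
\emph{J. Amer. Math. Soc.} 17 (2004), 975--982.

\bibitem{Barthe} F.~Barthe, Restricted Pr\'ekopa--Leindler inequality,
\emph{Pacific J. Math.} 189 (1999), 211--222.

\bibitem{BK} F.~Barthe and B.~Klartag,
Spectral gaps, symmetries and log-concave perturbations,
\emph{Bull. Hellenic Math. Soc.} 64 (2020), 1--31.

\bibitem{BM} S.~Bobkov and M.~Madiman,
Concentration of the information in data with log-concave distributions,
\emph{Ann. Probab.} 39 (2011), 1528--1543.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb,
On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including
inequalities for log concave functions, and with an application to the diffusion
equation, \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{CPSV} L.~Chizat, G.~Peyr\'e, B.~Schmitzer, and F.-X. Vialard,
Scaling algorithms for unbalanced optimal transport problems,
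\emph{Math. Comp.} 87 (2018), 2563--2609.

\bibitem{DCT} A.~Dembo, T.~M. Cover, and J.~A. Thomas,
Information theoretic inequalities,
\emph{IEEE Trans. Inform. Theory} 37 (1991), 1501--1518.

\bibitem{FGP} M.~Fathi, N.~Gozlan, and M.~Prod'homme,
A proof of the Caffarelli contraction theorem via entropic regularization,
\emph{Calc. Var. Partial Differential Equations} 59 (2020), Paper No.~96.

\bibitem{FMW} M.~Fradelizi, M.~Madiman, and L.~Wang,
Optimal concentration of information content for log-concave densities,
in \emph{High dimensional probability VII}, Birkh\"auser, 2016, 45--60.

\bibitem{Gurvits} L.~Gurvits, On multivariate Newton-like inequalities,
in \emph{Advances in combinatorial mathematics}, Springer, 2009, 61--78.

\bibitem{Hadwiger} H.~Hadwiger, Das Wills'sche Funktional,
\emph{Monatsh. Math.} 79 (1975), 213--221.

\bibitem{JA15} V.~Jog and V.~Anantharam, On the geometry of convex typical sets,
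in \emph{Proc. IEEE International Symposium on Information Theory}, 2015.

\bibitem{JA18} V.~Jog and V.~Anantharam,
Intrinsic entropies of log-concave distributions,
\emph{IEEE Trans. Inform. Theory} 64 (2018), 93--108; arXiv:1702.01203.

\bibitem{JKO} R.~Jordan, D.~Kinderlehrer, and F.~Otto,
The variational formulation of the Fokker--Planck equation,
\emph{SIAM J. Math. Anal.} 29 (1998), 1--17.

\bibitem{Klartag} B.~Klartag,
A Berry--Esseen type inequality for convex bodies with an unconditional basis,
\emph{Probab. Theory Related Fields} 145 (2009), 1--33.

\bibitem{KL} B.~Klartag and J.~Lehec, Thin-shell bounds via parallel coupling,
arXiv:2507.15495.

\bibitem{Letwin} B.~Letwin, The KLS constant is $O(\log^{1/4}n)$,
arXiv:2607.24164.

\bibitem{MMX} M.~Madiman, J.~Melbourne, and P.~Xu,
Forward and reverse entropy power inequalities in convex geometry,
in \emph{Convexity and concentration}, Springer, 2017; arXiv:1604.04225.

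\bibitem{McMullen} P.~McMullen, Inequalities between intrinsic volumes,
\emph{Monatsh. Math.} 111 (1991), 47--53.

\bibitem{Peyre} G.~Peyr\'e, Entropic approximation of Wasserstein gradient flows,
\emph{SIAM J. Imaging Sci.} 8 (2015), 2323--2351.

\bibitem{Sadok} M.~Sadok,
Exponential profiles for the intrinsic volumes of Orlicz balls,
arXiv preprint, October 2026.

\bibitem{Schneider} R.~Schneider,
\emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed.,
Cambridge University Press, 2014.

\bibitem{SV} S.~J. Szarek and D.~Voiculescu,
Volumes of restricted Minkowski sums and the free analogue of the entropy power
inequality, \emph{Comm. Math. Phys.} 178 (1996), 563--570.

\bibitem{Tanaka} H.~Tanaka,
An inequality for a functional of probability distributions and its application
to Kac's one-dimensional model of a Maxwellian gas,
\emph{Z. Wahrsch. Verw. Gebiete} 27 (1973), 47--52.

\end{thebibliography}

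\end{document}
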